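\documentclass[aps,prl,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\ex}{\operatorname{ex}}
\begin{document}

\title{A proof of the vertex exponent scaling relation for uniform trees in the honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Duplantier's scaling relation
$$\gamma_\G-1=\sum_{f\geq1}m_f\,\sigma_f$$
holds for every acyclic uniform self-avoiding network in the honeycomb lattice, provided only that the entropic exponents of walks and stars exist. The exponent $\gamma_\G$ then exists as well. With no hypothesis, we show that the number of such networks factorises into numbers of stars and walks, up to a factor $n^{o(1)}$, for branch lengths $n$ which fill any prescribed fraction less than one of the $\log\log n$ axis.
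\end{abstract}
\maketitle

\section{Introduction}

The entropic exponent of a monodispersed branched polymer is expected to be a sum of contributions from its nodes. For an acyclic network $\G$ with $m_f$ nodes of degree $f$, renormalisation arguments \cite{D86,D89} give
\begin{equation}
\gamma_\G-1=\sum_{f\geq1}m_f\,\sigma_f , \label{rel}
\end{equation}
and the predicted two dimensional vertex exponents are $\sigma_f=(2-f)(9f+2)/64$ \cite{D86,N82}. Campbell and Janse van Rensburg \cite{CJ20} tested equation (\ref{rel}) by simulating a comb and two brushes in the square lattice. Other numerical tests are in references \cite{CJ21,BO26}. Rigorous work has identified the growth constants of networks \cite{WGLW86,S93}, and has established mean-field scaling for spread-out models above four dimensions \cite{HJSS04}. We know of no earlier proof of equation (\ref{rel}) for branched self-avoiding networks in a two dimensional lattice.

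In this paper we give such a proof in the honeycomb lattice, for all trees and all degrees.

Let $\G$ be a finite tree with $b$ branches and no nodes of degree $2$. A node of degree $1$ or $3$ is embedded as a vertex. As in reference \cite{CJ20}, larger degrees are accommodated by uncounted edges: a node of degree $f\geq4$ is embedded as a self-avoiding path of $f-2$ vertices. The image of a node is its \emph{core}. Branches are self-avoiding walks which join the cores, and which otherwise avoid the cores and each other.

Denote by $c_n(\G)$ the number of embeddings, up to translation, in which every branch has $n$ steps. Branches are labelled, which changes the count by a bounded factor. Write $s_n^{(f)}$ for this number when $\G$ is an $f$-star, and $c_n$ for the number of $n$-step self-avoiding walks from a vertex. The growth constant is $\mu=\sqrt{2+\sqrt2}$ \cite{DCS12}. We say that $\gamma_\G$ \emph{exists} if
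\begin{equation}
c_n(\G)=\mu^{bn}\,n^{\gamma_\G-1+o(1)} . \label{def}
\end{equation}
This is weaker than the asymptotic form assumed in reference \cite{CJ20}. It defines $\gamma$ for walks and $\gamma_f$ for stars, and then $\sigma_1=(\gamma-1)/2$ and $\sigma_f=\gamma_f-1-f\sigma_1$.

Put $\chi(m)=\sum_{k\leq m}c_k\mu^{-k}$. An infinite set $\mathcal N$ of lengths is \emph{tame} if
\begin{equation}
\lim_{\eta\downarrow0}\ \limsup_{n\in\mathcal N}\ \frac1{\log n}\log\frac{\chi(n^{1+\eta})}{\chi(n^{1-\eta})}=0 . \label{tame}
\end{equation}
This condition involves only linear walks. If $\gamma$ exists, then $\chi(m)=m^{\gamma+o(1)}$ and the set of all lengths is tame.

\begin{theorem}\label{T1}
Let $\G$ have a node of degree at least $3$, and let $b_0$ of its branches join two such nodes. As $n\to\infty$ in any tame set,
\begin{equation}
c_n(\G)=n^{o(1)}\;c_n^{-b_0}\prod_{f\geq3}\big(s_n^{(f)}\big)^{m_f}. \label{fact}
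\end{equation}
For each $\epsilon>0$ there is a tame set whose lower density on the $\log\log n$ axis is at least $1-\epsilon$.
\end{theorem}

The next result follows by substituting equation (\ref{def}) in equation (\ref{fact}).

\begin{theorem}\label{T2}
If $\gamma$ exists, and $\gamma_f$ exists for each degree $f\geq3$ occurring in $\G$, then $\gamma_\G$ exists and is given by equation (\ref{rel}).
\end{theorem}

Table \ref{t1} lists the consequences for the networks of reference \cite{CJ20}.

\begin{table}[h]
\caption{The comb and brushes of reference \cite{CJ20}. The last column quotes its square lattice estimates of $\gamma_\G-1$.}
\label{t1}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lcccc}
\hline
$\G$ & $c_n(\G)$, up to $n^{o(1)}$ & $\gamma_\G$ (theorem \ref{T2}) & Predicted $\gamma_\G-1$ & \cite{CJ20}\\
\hline
$\mathcal C$ & $(s_n^{(3)})^2/c_n$ & $2\gamma_3-\gamma$ & $-0.21875$ & $-0.2187(22)$\\
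$\mathcal B_1$ & $s_n^{(3)}s_n^{(4)}/c_n$ & $\gamma_3+\gamma_4-\gamma$ & $-0.78125$ & $-0.7817(40)$\\
$\mathcal B_2$ & $(s_n^{(4)})^2/c_n$ & $2\gamma_4-\gamma$ & $-1.34375$ & $-1.3426(82)$\\
\hline
\end{tabular}
\end{table}

The proof cuts each branch near both of its ends, at places where it turns back on itself. We show that the cuts lose only a factor $n^{o(1)}$, that the arms around a node can be taken to be well separated, and that separated arms can be joined up again at the same cost.

We use recent estimates for single honeycomb walks and bridges \cite{OM,OR,OS,OD}, which are stated in section \ref{sA}. Unfolding is due to Hammersley and Welsh \cite{HW62}, and the renewal structure of bridges to Kesten \cite{K63}. Fold points, the double fold, and the selection of heavy cells in lemma \ref{Lhair} are adapted from Lu's work in the square lattice \cite{Lu}. The idea of separating arms comes from percolation \cite{K87} and Brownian motion \cite{L96}. Estimates related to lemmas \ref{Lbr}, \ref{Lhair} and \ref{Lfan} appear in references \cite{OM,OR}; we prove the forms we need. The new steps are lemmas \ref{Lmid} and \ref{Lsep} and the matching bounds of section \ref{sE}.

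\section{Counting walks, stars and trees}

\subsection{Walks and bridges}\label{sA}

The vertices of the lattice are the centres of the triangles of a unit triangular tiling. Scale the height $y$ so that the horizontal lines of the tiling, called \emph{levels}, are at integer heights. \emph{Lower} vertices then have heights in $\mathbb Z+\frac13$ and \emph{upper} vertices in $\mathbb Z+\frac23$. Reflection in a level is a lattice symmetry. Distances are in the supremum norm, and \emph{span} means vertical extent.

A \emph{port} is the midpoint of a vertical edge. Paths are self-avoiding and may end at ports. A path $\omega$ with $|\omega|$ vertices has weight $\mu^{-|\omega|}$. The \emph{mass} of a family of objects is their total weight, up to translation.

A \emph{bridge} joins ports on two levels and stays strictly between them; the empty bridge is allowed. A \emph{cut} is an intermediate level crossed exactly once. The cuts divide a bridge into irreducible bridges, or \emph{pieces}, and any sequence of pieces concatenates to a bridge. An \emph{arch} joins two ports on one level and stays on one side of it. Bridges have an even number of vertices and arches an odd number. Let $B_h$ be the mass of bridges of height $h$, and $A_h$ the mass of arches from a given port in a strip of height $h$.

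We use the following results. The letters $c,C$ denote positive constants.

\begin{itemize}
\item[(I1)] \cite{OR} The pieces have total mass $1$. Under this probability law their diameter $D$ and number of vertices $L$ satisfy
$$P(D>t)\leq Ct^{-3/4},\qquad P(L>t)\leq Ct^{-9/16},\qquad 1-Ee^{-L/t}\asymp t^{-9/16}.$$
The sum $T_k$ of $k$ independent copies of $L$ satisfies $\max_jP(T_k=j)\leq Ck^{-16/9}$. For large even $m$, the bridges with $m$ vertices have mass at least $cm^{-7/16}$.

\item[(I2)] \cite{DCS12,OS,OD} In a simply connected polygonal union of tiles, the paths from a given boundary edge to the boundary satisfy $\sum_\omega\mu^{-|\omega|}e^{3i\Theta(\omega)/8}=1$, where $\Theta$ is the total turning angle. Moreover $\cos(3\pi/8)A_h+B_h=1$ and $B_h\asymp(1+h)^{-1/4}$. The arches joining two ports at distance $j$ have mass $\asymp j^{-5/4}$.

\item[(I3)] \cite{OM} $c_m\mu^{-m}\leq Cm^C$. For all $\epsilon,A>0$, a uniformly chosen $m$-step walk has diameter at most $m^{3/4+\epsilon}$ and span at least $m^{3/4-\epsilon}$, except with probability $O(m^{-A})$.
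\end{itemize}

By truncation, (I1) also gives
\begin{equation}
P(D_1+\dots+D_k>t)\leq Ckt^{-3/4},\qquad P(T_k>t)\leq Ckt^{-9/16}. \label{tails}
\end{equation}

Put $R=n^{3/4}$ and $U=R^{3/4}=n^{9/16}$. Write $X\lesssim Y$ for $X\leq n^{o(1)}Y$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. By (I3), any fixed number of paths with $O(n)$ vertices have polynomially bounded mass. Configurations containing a negligible part may therefore be discarded.

A path is \emph{regular} if each of its subpaths $\pi$ satisfies
$$\operatorname{diam}\pi\leq\lambda|\pi|^{3/4}\qquad\hbox{and}\qquad|\pi|^{3/4}\leq\lambda(1+\operatorname{span}\pi).$$
A \emph{drop} of size $d$ is a vertex lying at least $d$ below an earlier one.

\begin{lemma}\label{Lreg}
There is a $\lambda=n^{o(1)}$, tending to infinity, such that the irregular paths with at most $3n$ vertices have negligible mass. For large $n$, a regular path has these properties.
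\begin{itemize}
\item[(a)] If its span is at most $d\geq1$, it has at most $(2\lambda d)^{4/3}$ vertices and diameter at most $2\lambda^2d$.
\item[(b)] If it rises by $\lambda^9d$, where $d\geq1$, it makes a drop of size $d$ on the way. The same holds upside down.
\item[(c)] If it has at most $n$ vertices and $\lambda\leq r\leq R$, it is covered by $\lesssim(R/r)^{4/3}$ balls of radius $r$, and has $\lesssim(R/r)^{4/3}$ edge-disjoint subpaths of span at least $r$.
\end{itemize}
\end{lemma}

\begin{proof}
First take $\lambda=n^{2\epsilon}$. Subpaths with fewer than $n^\epsilon$ vertices satisfy both inequalities, and by (I3) the longer subpaths which fail one have negligible mass. Now let $\epsilon\to0$ slowly with $n$.

Parts (a) and (c) follow from the definition. For (b), suppose the path rises by $kd$ with no drop of size $d$. First passage times split the rise into $k$ parts of span at most $2d+1$, each with at most $(4\lambda d)^{4/3}$ vertices. Hence $kd\leq4\lambda^2k^{3/4}d$, so $k\leq256\lambda^8$.
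\end{proof}

\begin{lemma}\label{Lbr}
(a) The bridges with at most $m$ vertices have mass $\asymp m^{9/16}$.
(b) The pairs of bridges with $m\geq1$ vertices in total have mass at most $Cm^{1/8}$.
(c) For large even $m$, the bridges with $m$ vertices and diameter at most $Cm^{3/4}$ have mass at least $cm^{-7/16}$.
(d) The bridges from a given port to any set of $N$ ports have mass at most $CN^{3/8}$.
\end{lemma}

\begin{proof}
The upper bound in (a) follows from $\sum_kP(T_k\leq m)\leq e/(1-Ee^{-L/m})$, and the lower bound from (I1). Splitting $T_k$ into two halves gives
\begin{equation}
P(T_k=m)\leq Ck^{-16/9}\exp(-ckm^{-9/16}). \label{loc}
\end{equation}
The mass in (b) is $\sum_k(k+1)P(T_k=m)$, so (b) follows.

For (c), equation (\ref{loc}) shows that bridges with more than $Mm^{9/16}$ pieces contribute at most $Ce^{-cM}m^{-7/16}$. If a bridge with $k$ pieces has diameter exceeding $Km^{3/4}$, then one half of its pieces has total diameter exceeding $Km^{3/4}/2$. Apply equation (\ref{tails}) to that half and the bound on $P(T_k=j)$ to the other. Summing over $k\leq Mm^{9/16}$ gives $CK^{-3/4}M^{2/9}m^{-7/16}$. Choose $M$ and then $K$ large, and use (I1).

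For (d), we first show that the mass $B_h(q)$ of bridges ending at a port $q$ of height $h\geq1$ satisfies
\begin{equation}
B_h(q)\leq C(B_h-B_{h+1}). \label{pt}
\end{equation}
Add to the strip of height $h$ the triangle above $q$, and all triangles to its right in the same row. This creates one slanted boundary edge, reached with $\Theta=\pi/3$. Let $E$ be the mass of paths ending there, so that $E\geq B_h(q)/\mu$. Let $A^+$ and $A^-$ be the masses of arches in this domain which end to the right and to the left of the source. The imaginary part of the identity in (I2) gives
$$\sin(\pi/8)\,E=\sin(3\pi/8)\,(A^+-A^-).$$
To justify this, truncate by a wide trapezoid of height $h+1$. The mass leaving through its sides tends to zero, by the real part of the identity and $\cos(3\pi/8)A_{h+1}+B_{h+1}=1$. Both $A^+$ and $A^-$ lie between $A_h/2$ and $A_{h+1}/2$, and equation (\ref{pt}) follows.

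At most $2\sqrt N+1$ levels either have $h\leq\sqrt N$ or contain more than $\sqrt N$ of the given ports. They contribute at most $CN^{3/8}$ by (I2). By equation (\ref{pt}) the other levels contribute at most $C\sqrt N\,B_{\lceil\sqrt N\rceil}\leq CN^{3/8}$.
\end{proof}

\subsection{Counting hairpins}

A \emph{hairpin} is a pair $(S,S')$ of downward bridges from the same port, called its legs. If both are nonempty, we require that they share only their first vertex, and that $S'$ has no other vertex at the height of this one. Reflections of hairpins in a level are also called hairpins. The \emph{length} is $|S|+|S'|$, and the \emph{displacement} is the vector from the end of $S$ to the end of $S'$.

\begin{lemma}\label{Lhair}
Let $1\leq m\leq3n$ and $1/n\leq\theta\leq1$.
(a) The hairpins of length at most $m$ have mass $\lesssim m^{9/16}$.
(b) The pairs of hairpins of total length $m$ have mass $\lesssim n^{1/8}$.
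(c) The hairpins of length at most $3n$, with displacement in any given set of at most $\theta R^2$ vectors, have mass $\lesssim\theta^{1/8}U$.
\end{lemma}

\begin{proof}
Reverse $S$ and reflect $S'$ in its starting level. This unfolds a hairpin with nonempty legs into a bridge with a marked cut. A cut which arises in this way is a \emph{fold point}. The bridge moves in the same horizontal direction just before and just after it, and this direction is its \emph{sign}. We claim that, for each $\epsilon>0$, the bridges with at most $3n$ vertices and more than $n^\epsilon$ fold points have negligible mass. Parts (a) and (b) then follow from lemma \ref{Lbr}.

\emph{Folding twice.} Let $\beta$ be a bridge of height $h$ with fold points $t<t'$ of the same sign, and put $\Delta=t'-t$. Suppose that it has cuts $g\leq t-\Delta$ and $g'\geq t'+\Delta$, and that $g'-g\leq\min(g,h-g')$. Keep the part of $\beta$ below $t$, reflect the part between $t$ and $t'$ in level $t$, and lower the rest by $2\Delta$. Identify the repeated vertex at each of the two turns, and call these vertices $u$ and $u'$. We show that the result is self-avoiding.

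Let $\Gamma$ be the reflection of all of $\beta$ in level $t$. It contains the new middle part, and it crosses the strip $2t-h<y<2t$. Since $t$ and $t'$ are fold points, the first part meets $\Gamma$ only at $u$, and the last part meets it only at $u'$. Since the signs agree, these parts leave $\Gamma$ on opposite sides. The first part after $g$, and the last part before the image of $g'$, lie in the strip, so $\Gamma$ separates them. The remaining portions lie below $t-\Delta$ and above $t$ respectively, and cause no intersection.

Thus the part of $\beta$ between $g$ and $g'$ has been replaced by another bridge. The operation can be done simultaneously in disjoint intervals $[g,g']$.

The new subpath from $u$ to $u'$ is a \emph{descent}. By this we mean that $u$ is at least as high as all earlier vertices and higher than the rest of the subpath, and that $u'$ is the last lowest vertex after $u$. Distinct descents of a bridge are disjoint, since the start of one cannot lie within another.

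\emph{Choosing the folds.} Let $\beta$ have more than $n^\epsilon$ fold points. Cover its levels by $O(\log n)$ intervals, each no longer than its distance from $\{0,h\}$. One of these contains $n^{3\epsilon/4}$ fold points of one sign; ignore all other fold points. Subdivide this interval repeatedly into $K=\lceil n^{\epsilon/8}\rceil$ equal cells. After a bounded number of generations the cells have length less than $1$.

Call a cell heavy if it contains at least $Q=n^{\epsilon/2}$ fold points. Some cell, of length $\Lambda$ say, has at least $(\log n)^2$ heavy children. Otherwise the number of heavy cells would be polylogarithmic, and there would be $\lesssim KQ$ fold points in the interval.

Fix an integer $k$. Keep every second one of these children, and divide them into $k$ consecutive groups of nearly equal size. Let $z_1<\dots<z_j$ be the positions of the cells of a group, in units of $\Lambda/K$. For some $i$,
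$$3(z_{i+1}-z_i)\leq\min(z_i-z_1,\;z_j-z_{i+1}).$$
Indeed, each failure multiplies the distance from one end of the group by more than $4/3$, so there are only $O(\log K)$ failures. Fix cuts $g$ and $g'$ in the first and last cells. Any fold points $t$ and $t'$ in cells $z_i$ and $z_{i+1}$ then satisfy the conditions for folding twice, with $\Delta\geq\Lambda/K$. So $\beta$ has at least $Q^{2k}$ images with $k$ marked descents, and each marked image determines $\beta$.

Irregular images are negligible. For a regular image, record $\Lambda$ and the times of the first and last of the fixed cuts. There are $n^C$ choices, with $C$ independent of $k$. Between these times the span is at most $\Lambda$, while each marked descent has span at least $\Lambda/2K$. By regularity there are $\lesssim K^{4/3}$ candidates for each mark. The bridges $\beta$ therefore have mass
$$\lesssim n^C\big(K^{4/3}/Q^2\big)^k\lesssim n^{C-5k\epsilon/6}.$$
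Since $k$ is arbitrary, the claim follows.

\emph{Part (c).} By (a), hairpins of length at most $\theta^{1/4}n$ contribute $\lesssim\theta^{9/64}U$. In any other hairpin, mark a piece $\xi$ of the longer leg with weight $2|\xi|/(\theta^{1/4}n)$. These weights sum to at least $1$. The hairpin splits into a shorter hairpin, the piece $\xi$, and a bridge. Given the first two, the end of this bridge is restricted to $\theta R^2$ ports. By (a), (I1) and lemma \ref{Lbr}(d), the mass is
$$\lesssim U\cdot\frac{n^{7/16}}{\theta^{1/4}n}\cdot(\theta R^2)^{3/8}=\theta^{1/8}U.\qedhere$$
\end{proof}

\subsection{Estimating the middle of a branch}

A \emph{head} of a path which starts at a port is an initial part that is an irreducible bridge. A head at the other end is defined by reversal. A path ending at a port is \emph{$w$-blunt} if this port is its highest or lowest point, and none of the $w-1$ levels preceding the port is crossed exactly once.

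\begin{lemma}\label{Lcut}
Let $d\geq\lambda^{10}$ be an integer and put $w=\lfloor d/\lambda^{10}\rfloor$. Let $\tau$ be a vertex of a regular path $\omega$ which is at least as high as all earlier vertices, is at least $d+1$ above the start, and is followed by at least $(\lambda^{12}d)^{4/3}$ vertices. Then $\omega$ splits into an initial path $P$, a hairpin with legs of height at most $d$, and a final path $F$, such that:
\begin{itemize}
\item[(i)] $F$ starts with a head of height between $w$ and $d$;
\item[(ii)] $P$ ends in such a head or, if we prefer, $P$ is $w$-blunt;
\item[(iii)] from $\tau$ to the end of the head of $F$, the heights lie between $y(\tau)-d-2$ and $y(\tau)+\lambda^{10}d$.
\end{itemize}
The three parts determine $\omega$, and have $|\omega|+1$ vertices in total. The same holds upside down.
\end{lemma}

\begin{proof}
Follow $\omega$ from $\tau$ until its first drop of size $d+1$. By lemma \ref{Lreg}(a,b) this drop occurs, and it does so before the path has risen by $\lambda^{10}d$. Let $u$ be the last highest vertex before the drop. It is an upper vertex, since neither of its neighbours in $\omega$ is higher. Let $p$ be the port above $u$.

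Splitting $\omega$ at $u$ gives two paths from $p$ which share only $u$. Each begins with a downward bridge of height $d$. By lemma \ref{Lreg}(b), each of these bridges somewhere rises by $w$, so it has a piece of height at least $w$. Take as legs the parts preceding the first such piece in each.

For the blunt version, consider instead all of the first part of $\omega$, read backwards from $p$. Start at $p$, and move to the next level which this part crosses exactly once, as long as that level is less than $w$ lower. This process cannot pass the piece just found. Take the part traversed as the first leg.
\end{proof}

We now fix a tame set and a non-principal ultrafilter containing it. For a sequence $X_n\geq0$ let $\ex X$ be the limit of $\log X_n/\log n$ along the ultrafilter. This device lets us take all limits along the same lengths. Negligible quantities have $\ex X=-\infty$. Below, $\delta$ and $\eta$ are small constants with $\delta\ll\eta$. Terms $O(\delta)$ and $O(\eta)$ have constants depending only on $\G$, and non-integer lengths are rounded.

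Let $\mathcal M(\delta)$ be the set of regular paths with at most $n$ vertices, which have a head of height at least $Rn^{-\delta}$ at each end, and at least $n^{1-\delta}$ vertices between these heads. Let $\phi(\delta)$ be the exponent $\ex$ of its mass. It is bounded above, and it decreases to a limit $\phi$ as $\delta\downarrow0$.

\begin{lemma}\label{Lmid}
$\phi\leq-9/16$.
\end{lemma}

\begin{proof}
Put $r=Rn^{-\eta}$, and fix a choice of heads for each $M\in\mathcal M(\delta)$. Call an end of $M$ \emph{crowded} if some point of $M$ outside the head at that end lies within distance $10r$ of it.

\emph{A crowded end.} Suppose that the start is crowded and that its head points up. Apply the blunt version of lemma \ref{Lcut} at the last vertex of the head, with $d=Rn^{-2\delta}$. By (iii) and lemma \ref{Lreg}(a), this uses only $o(n^{1-\delta})$ of the vertices between the heads, so $F\in\mathcal M(3\delta)$.

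The path $P$ is a bridge whose first and last pieces (possibly the same piece) have height at least $w$. By (I1) and lemma \ref{Lbr}(a), such bridges have mass at most $C(w^{-3/4}+w^{-3/2}U)\lesssim n^{O(\delta)}/U$.

By (iii), the point which crowds the start belongs to $F$. Given the shapes of $P$ and $F$, lemma \ref{Lreg}(c) restricts the displacement of the hairpin to $\lesssim(R/r)^{4/3}r^2=n^{-2\eta/3}R^2$ vectors. By lemma \ref{Lhair}(c), the paths with a crowded end have exponent at most
\begin{equation}
\phi(3\delta)+O(\delta)-\eta/12 . \label{crowd}
\end{equation}

\emph{No crowded end.} A \emph{tail} is a path from a port to a vertex which stays on one side of its starting level and crosses no level exactly once. Every path from a port to a vertex which stays on one side is, uniquely, a bridge followed by a tail. Let $E(m)$ be the mass of tails with at most $m$ vertices.

Split an arbitrary walk at its last highest vertex. If this is a lower vertex, it is an endpoint, and we first extend the walk by one step up. The two halves consist of the legs of a hairpin followed by two tails. Lemma \ref{Lhair}(a) gives
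\begin{equation}
\chi(m-2)\lesssim m^{9/16}E(m)^2\qquad(m\leq n). \label{chi}
\end{equation}

Take $m=(r/\lambda)^{4/3}$. At each end of $M$, on the side opposite its head, attach a bridge followed by a tail, each with at most $m$ vertices. Apart from a negligible mass, the attachments have diameter at most $2r$. Since neither end is crowded, the result is a self-avoiding walk with at most $2n$ vertices. We bound the number of ways in which a given walk arises. Read it from one end, and fix the direction of the first head, say upwards.

The port $q$ at which the tail meets the bridge is unique. Before $q$ the walk is below $q$, and after $q$ it stays above $q$ until it has risen by more than $2r$. The level of one candidate for $q$ would thus be crossed exactly once by the tail of any later candidate.

Let $p_1,\dots,p_j$ be the candidates for the start of $M$, in increasing order of height, with heads $\xi_1,\dots,\xi_j$. The level of $p_{i+1}$ is not a cut of $\xi_i$. Hence $\xi_i$ returns to this level after $\xi_{i+1}$ has ended. This gives $j-1$ edge-disjoint subpaths of $\xi_1$ of span at least $Rn^{-\delta}$, so $j\lesssim n^{O(\delta)}$ by lemma \ref{Lreg}(c). The other end is treated in the same way.

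By lemma \ref{Lbr}(a) and equation (\ref{chi}), the paths with no crowded end have mass
$$\lesssim\frac{n^{O(\delta)}\chi(2n)}{(m^{9/16}E(m))^2}\lesssim n^{O(\delta)}\,m^{-9/16}\,\frac{\chi(2n)}{\chi(m-2)} .$$
Here $m=n^{1-4\eta/3-o(1)}$. By equation (\ref{tame}), the exponent of this bound is at most $-9/16+O(\delta)+\epsilon(\eta)$, where $\epsilon(\eta)\to0$ as $\eta\to0$.

Combine this with the bound (\ref{crowd}) and let $\delta\downarrow0$:
$$\phi\leq\max\{-9/16+\epsilon(\eta),\ \phi-\eta/12\}.$$
Since $\phi<\infty$, we get $\phi\leq-9/16+\epsilon(\eta)$ for every small $\eta$.
\end{proof}

\subsection{Separating the arms of a star}

A \emph{stub} of degree $f$ is a core with $f$ disjoint labelled arms, each ending at a port called its \emph{tip}. Heights in a stub are measured from the level just below its core.

Let $\mathcal A_f(\delta)$ be the set of stubs whose arms are regular, have at most $n$ vertices, end in a head of height at least $Rn^{-\delta}$, and have at least $n^{1-\delta}$ vertices before this head. Let $\alpha_f(\delta)$ be the exponent of its mass. It decreases to a limit $\alpha_f<\infty$ as $\delta\downarrow0$.

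We often use the following \emph{standard cut}. Put $r=Rn^{-\delta}$. Apply lemma \ref{Lcut} to an arm at its first vertex with $|y|\geq r$, with $d=r/\lambda^{11}$, and with $P$ ending in a head. The new heads have height at least $Rn^{-2\delta}$. By regularity, $P$ has at least $n^{1-2\delta}$ vertices before its head. Up to the end of the head of $F$, the arm stays in $|y|<3r/2$ and has $o(n^{1-\delta})$ vertices.

Next put $W=Rn^{-\eta}$, $d_0=W/\lambda^{11}$ and $w_0=\lfloor d_0/\lambda^{10}\rfloor$. A stub is \emph{separated at level $\ell$}, where $W\leq\ell\leq R$, if:
\begin{itemize}
\item it lies in $|y|<\ell+W$ and has diameter at most $R$;
\item each arm has at most $n/50$ vertices, is $w_0$-blunt, and has its tip in $|y|\geq\ell$;
\item no tip is within distance $9W$ of another arm.
\end{itemize}
Let $\psi_f(\eta)$ be the exponent of the mass of these stubs, maximised over $\ell$.

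\begin{lemma}\label{Lsep}
$\alpha_f\leq\liminf_{\eta\downarrow0}\psi_f(\eta)$.
\end{lemma}

\begin{proof}
Take a stub in $\mathcal A_f(\delta)$, and let $r=Rn^{-\delta}$. By lemma \ref{Lreg}(a), each arm reaches $|y|=3r$ within $o(n^{1-\delta})$ vertices. Divide the region $2r\leq|y|\leq3r$ into $K\asymp n^{\eta-\delta}$ slabs $\ell\leq|y|\leq\ell+W$. A slab is \emph{clean} if no vertex of an arm in it is within distance $10W$ of another arm.

Suppose that some slab is clean. Apply the blunt version of lemma \ref{Lcut} to each arm at its first vertex with $|y|\geq\ell+W/2$, with $d=d_0$. The initial parts form a separated stub; the bounds on its length and diameter follow from lemma \ref{Lreg}(a). The final parts belong to $\mathcal M(2\eta)$. By lemma \ref{Lhair}(a), the stubs with a clean slab have exponent at most
\begin{equation}
\psi_f(\eta)+\eta+f\big(\phi(2\eta)+\tfrac9{16}\big). \label{clean}
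\end{equation}

Suppose that no slab is clean. Make the standard cut in every arm. This leaves a stub in $\mathcal A_f(2\delta)$, together with $f$ hairpins and paths $F_1,\dots,F_f\in\mathcal M(2\delta)$. For some $i\neq j$, the paths $F_i$ and $F_j$ spoil at least $K/f^2$ slabs.

Cover each of these two paths by $\lesssim n^{4\eta/3}$ balls of radius $W$, chosen according to its shape alone. Then there are at least $cK$ pairs of balls, one from each cover, with centres within distance $12W$.

Now fix all the parts except the $i$th hairpin. Its displacement determines the position of $F_i$, and a given pair of balls is close for $O(W^2)$ displacements. The number of displacements which give $cK$ close pairs is therefore
$$\lesssim n^{8\eta/3}\,W^2/K\lesssim n^{\delta-\eta/3}R^2 .$$
By lemma \ref{Lhair}(a,c), the stubs with no clean slab have exponent at most
\begin{equation}
\alpha_f(2\delta)+f\big(\phi(2\delta)+\tfrac9{16}\big)+\delta/8-\eta/24 . \label{dirty}
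\end{equation}

Thus $\alpha_f(\delta)$ is at most the larger of the bounds (\ref{clean}) and (\ref{dirty}). As $\delta\downarrow0$, lemma \ref{Lmid} shows that the second has limit at most $\alpha_f-\eta/24$. Hence $\alpha_f$ is at most the first. Let $\eta\downarrow0$ and use lemma \ref{Lmid} again.
\end{proof}

\subsection{Calculating $\gamma_\G-1$ for uniform trees}\label{sE}

We first show that a bridge can be steered along a narrow cone.

\begin{lemma}\label{Lfan}
There are constants $a_0\in(0,1]$ and $C_1$ with the following property. For each $\kappa>0$, and all sufficiently large $W\leq Y$, there is an integer $k$ such that the following holds whenever $|a|\leq a_0$. With probability at least $c_\kappa(W/Y)^{C_\kappa}$, the bridge formed by $k$ independent pieces has height between $Y$ and $C_1Y$, has at most $\kappa Y^{4/3}$ vertices, and lies in the cone $|x-ay|\leq\kappa(W+y)$.
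\end{lemma}

\begin{proof}
Let $d$ be large, and consider a block of $k$ pieces, where $d^{3/4}\leq k\leq2d^{3/4}$. By equation (\ref{tails}) there is a $C_0$ such that, with probability at least $3/4$, the block has diameter at most $C_0d$ and at most $C_0d^{4/3}$ vertices.

Apply lemma \ref{Lbr}(d) to the ports with $\max(|x|,y)\leq C_0d$ and $\min(|x|,y)<c_0d$. If $c_0$ is small, there is a $k=k(d)$ in the above range for which the block ends in this set with probability at most $1/4$. By symmetry, with probability at least $1/4$ a block of $k(d)$ pieces satisfies the two size bounds, has height at least $c_0d$, and moves horizontally by at least $c_0d$ in a prescribed direction.

Put $a_0=c_0/2C_0$. Such a block changes $x-ay$ in the prescribed direction, and by at most $2C_0d$. Concatenate blocks at the scales
$$d_j=\epsilon\big(W+c_0(d_1+\dots+d_{j-1})\big),$$
always prescribing the direction which moves $x-ay$ towards zero. Stop when $c_0\sum_jd_j\geq Y$.

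Within the $j$th block, $|x-ay|\leq4C_0d_j\leq4C_0\epsilon(W+y)$. For small $\epsilon$ we have $d_j\leq2\epsilon Y$ and $\sum_jd_j\leq2Y/c_0$. So the height is at most $2C_0Y/c_0$, and there are at most $C\epsilon^{1/3}Y^{4/3}$ vertices. Choose $\epsilon$ small in terms of $\kappa$. The number of blocks is $O_\kappa(1+\log(Y/W))$, and each succeeds with probability at least $1/4$.
\end{proof}

We call these bridges \emph{fans}. Prescribe any branch lengths between $n/2$ and $n$, and let $Z(\G)$ be the mass of the embeddings of $\G$ with these lengths. The single branch is allowed as a choice of $\G$.

\begin{theorem}\label{T3}
The $\alpha_f$ are finite, and
\begin{equation}
\ex Z(\G)=\sum_{f\geq1}m_f\,\alpha_f-\frac{7b}{16}=\sum_{f\geq1}m_f\Big(\alpha_f-\frac{7f}{32}\Big). \label{main}
\end{equation}
\end{theorem}

\begin{proof}
The second equality holds because $\sum_ffm_f=2b$.

\emph{Upper bound.} We may assume that all branches are regular. Make the standard cut at both ends of each branch. Each node of degree $f$ is left with a stub in $\mathcal A_f(2\delta)$. Each branch leaves a path in $\mathcal M(2\delta)$ and two hairpins, whose total length is determined by the other parts. By lemma \ref{Lhair}(b),
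$$\ex Z(\G)\leq\sum_fm_f\,\alpha_f(2\delta)+b\big(\phi(2\delta)+\tfrac18\big).$$
Let $\delta\downarrow0$ and use lemma \ref{Lmid}.

\emph{Lower bound: cones.} For each node choose a separated stub, at the level $\ell$ which maximises the mass. At the cost of a bounded factor, fix for each arm the parity of its length and whether its tip is at the top or the bottom.

To each top tip $(x_i,y_i)$ assign the cone
$$y>y_i,\qquad|x-x_i-a_i(y-y_i)|\leq\kappa_0(W+y-y_i).$$
Here the slopes $a_i\in[-a_0,a_0]$ increase with $x_i$ and differ by more than $2\kappa_0$, and $\kappa_0$ is a small constant depending on $f$. Treat the bottom tips in the same way. The tips on one side differ by at most $W$ in height and by at least $8W$ horizontally, so the cones are disjoint. Inside the strip $|y|<\ell+W$ each cone is within distance $3W$ of its tip, so the cones also avoid the stub.

Every fan below has $Y$ equal to a constant multiple of $R$. We take $\kappa\leq\kappa_0/2$ so small that it has at most $n/50$ vertices. The mass of the possible fans at a tip is then at least $n^{-O(\eta)}$.

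\emph{Assembly.} Root $\G$ at a node, and work from the leaves towards the root. An \emph{assembly} for a node $v$ is an embedding of the subtree below $v$ with the prescribed lengths, together with an open arm from the core of $v$ to a port called the \emph{plug}. It must lie on one side of the level of the plug, and within distance $O(R)$ of the plug.

Suppose that the children of $v$ have assemblies. To the tip of each arm of $v$ that leads to a child, attach in order:
\begin{itemize}
\item a fan in the cone of this tip;
\item a \emph{filler}, which is a bridge of diameter $O(R)$ with exactly the number of vertices needed to complete the branch;
\item the assembly of the child, reflected if necessary so that it lies beyond its plug.
\end{itemize}
These parts occupy disjoint ranges of heights. If $Y/R$ is a large enough constant, the filler and the assembly lie in the cone. If $v$ is not the root, attach to its remaining tip a much taller fan, which ends beyond all the other parts. Its end is the new plug.

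At most eight parts other than the filler occur in a branch, including those in the next step, and each has at most $n/50$ vertices. So the filler needs between $n/4$ and $n$ vertices. If this number is even, the fillers have mass at least $cn^{-7/16}$ by lemma \ref{Lbr}(c).

\emph{Parity.} If the number is odd, which is decided by the choices fixed above, we first modify the assembly of the child. Take an arch whose ends are between $10W$ and $20W$ apart. By (I2) these arches have mass $\asymp W^{-1/4}$, and those of height greater than $h$ have mass $O(h^{-1/4})$. We may therefore also require height $O(W)$.

An arch of this height with more than $n/50$ vertices splits into irregular blocks of $n/50$ vertices and a remainder. Summing over the number of blocks shows that such arches are negligible. We may thus assume that the arch has at most $n/50$ vertices and, by regularity, diameter at most $R$.

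Assign cones to the two ends of the arch as above. To one end attach a fan, then a \emph{free} bridge with at most $n/50$ vertices and diameter $O(R)$, and then the assembly. To the other end attach a much taller fan. The result is an assembly whose open arm has the opposite parity. By lemma \ref{Lbr}(c), the free bridges have mass at least $cU$.

\emph{Multiplicity.} We now recover the parts from the finished network. Follow a branch from a core until it first reaches $|y|=\ell+W$. This path crosses the level of the tip exactly once, and does not cross any of the preceding $w_0-1$ levels exactly once. There are thus $O(W/w_0)=n^{o(1)}$ candidates for each tip. Given the tips, a branch with no arch decomposes uniquely, because fans have prescribed numbers of pieces.

A branch with an arch decomposes uniquely once the base level of the arch is known. Take the candidate level which gives the smallest arch. The rest of the branch, between the tips, consists of two bridges starting from this level, and every other candidate is a cut of both.

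For two independent sequences of pieces, the common cuts form a renewal process. Its mean number of points up to height $O(R)$ is $\sum_{h\leq CR}B_h^2=O(R^{1/2})$, and so this number has an exponential tail on the scale $R^{1/2}$. Outside a negligible set of networks there are therefore $\lesssim R^{1/2}$ candidates. The exceptional networks have only polynomially many decompositions and may be discarded. Each change of parity thus contributes, apart from its fans, a factor
$$\gtrsim W^{-1/4}\,U\,R^{-1/2}\geq1 .$$

Multiplying the contributions gives
$$\ex Z(\G)\geq\sum_fm_f\,\psi_f(\eta)-\frac{7b}{16}-O(\eta).$$
Let $\eta\downarrow0$ and use lemma \ref{Lsep}.

\emph{Finiteness.} Repeat the construction with $W$ a large constant. Use one fixed arch, and at each node one fixed stub whose tips are on its extreme levels and far apart. Each fan costs at most a power of $n$, and the multiplicity is polynomial. Hence $Z(\G)\geq n^{-C}$ for all large $n$. The upper bound, applied to stars, now shows that $\alpha_f>-\infty$.
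\end{proof}

\begin{proof}[Proof of theorem \ref{T1}]
Put $\bar\sigma_f=\alpha_f-7f/32$. By theorem \ref{T3},
$$\ex(c_n\mu^{-n})=2\bar\sigma_1,\qquad\ex(s_n^{(f)}\mu^{-fn})=\bar\sigma_f+f\bar\sigma_1,\qquad\ex(c_n(\G)\mu^{-bn})=\sum_fm_f\bar\sigma_f .$$
Since $\sum_{f\geq3}fm_f=2b_0+m_1$ and $b=b_0+m_1$, the ratio of $c_n(\G)$ to $c_n^{-b_0}\prod_{f\geq3}(s_n^{(f)})^{m_f}$ has exponent zero. This holds for every non-principal ultrafilter containing the tame set, which proves equation (\ref{fact}).

It remains to construct tame sets. The function $G(t)=\log\chi(\exp e^t)$ is non-decreasing, and $0\leq e^{-t}G(t)\leq C$ for $t\geq-1$ by (I3). Put $J_\eta(t)=e^{-t}\big(G(t+\eta)-G(t-\eta)\big)\geq0$. Shifting the variable in each term gives
$$\int_0^TJ_\eta(t)\,dt\leq C\eta\,(T+1)\qquad(0<\eta\leq1).$$
Hence the set of $t\in[0,T]$ with $J_{4^{-k}}(t)>2^{-k}$ has measure at most $C2^{-k}(T+1)$. Remove these sets for all $k\geq k_0$. The remaining $t$ have lower density at least $1-C2^{1-k_0}$, and the corresponding integers $\lfloor\exp e^t\rfloor$ satisfy equation (\ref{tame}).
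\end{proof}

\section{Discussion}

Reference \cite{CJ20} gave numerical evidence for equation (\ref{rel}) in three networks. Theorem \ref{T2} proves it for every tree in the honeycomb lattice, assuming only that the exponents on its right hand side exist. Theorem \ref{T1} shows that the underlying factorisation holds at most length scales even without that assumption. Tameness enters only in lemma \ref{Lmid}, and is a condition on linear walks alone.

Theorem \ref{T3} also allows unequal branch lengths between $n/2$ and $n$. Uniform and almost uniform networks therefore have the same exponent whenever $\gamma$ and one of the two exponents exist. In particular $\gamma_f$ does not depend on the remainder class of a monodispersed star, as was assumed in reference \cite{CJ20}.

We have not proved that $\gamma$ or the $\gamma_f$ exist, and we have not determined the values of the $\sigma_f$. The proof relies on the preprints \cite{OM,OR,OS,OD} for (I1)--(I3). We know of no analogue of these estimates in the square lattice, where equation (\ref{rel}) remains a conjecture. Networks with cycles are not treated, since closing a cycle requires a filler with both a prescribed length and a prescribed endpoint.

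\end{document}
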